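# Finite generation of the Yoneda algebra of a monomial algebra: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Conner, Kirkman, Kuzmanovich and Moore (arXiv:1210.3389) characterizes finite generation of $\operatorname{Ext}_A(k,k)$, for a monomial algebra $A$, by conditions on infinite walks in a finite graph. As stated, it is false: $k\langle x,y,z\rangle/(yx^2,x^4,x^2z)$ is a counterexample. We give a short, self-contained proof of a corrected characterization, valid for every finitely presented monomial algebra. The proof also yields every true implication of the original theorem and a polynomial-time test for finite generation.

## 1. Statements

### Definitions

Let $k$ be a field and $X$ a finite alphabet. Let $A=k\langle X\rangle/I$, where $I$ is minimally generated by finitely many words of length at least 2, the *relations*. Put $E=\operatorname{Ext}_A(k,k)$.

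For nonempty words $u,v\notin I$, write $u\to v$ if $uv\in I$ and no proper prefix of $uv$ lies in $I$. The *CPS graph* $\Gamma$ consists of the words reachable from letters, with these arrows as edges. It is finite, because $u\to v$ forces $v$ to be a proper suffix of a relation.

We use right modules and read words from left to right. This is the mirror image of the convention in [CKKM], and replacing $A$ by $A^{\rm op}$ translates between the two. All our examples are isomorphic to their opposites by a permutation of letters, so they apply in either convention.

A walk $p=(p_0,\dots,p_{n-1})$ in $\Gamma$ has *size* $n$, *length* $n-1$, and *word* $w(p)=p_0\cdots p_{n-1}$. Write $p[i,j)=(p_i,\dots,p_{j-1})$. The *tail at $i$* is $p[i,n)$; it is *proper* if $0<i<n$. Concatenation of walks is written $q|r$.

The following terms are those of [CKKM].

- A walk is *anchored* if it starts at a letter.
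- Two finite walks are *equivalent*, written $p\sim q$, if they have the same size and word.
- A walk is *admissible* if it is equivalent to an anchored walk.
- For an infinite walk $p$, put $\tilde p=(p_1,p_2,\dots)$. The *edge at $i$* is $p[i,i+2)$, and its *parity* is that of $i$.
- An admissible edge at $i$ is *dense* in $p$ if some $p[i,j)$ of odd size at least 3 is admissible.

Anchored walks $p$ of size $n$ index a basis $\varepsilon_p$ of $E^n$ (Section 3). A nonempty anchored walk $p$ is *decomposable* if $\varepsilon_p\in (E^{>0})^2$.

### Previous results

The basis goes back to Green–Happel–Zacharia [GHZ] and Anick [An]. Its description through $\Gamma$ is credited in [CKKM] to Phan and to Cassidy–Shelton. Green and Zacharia [GZ] computed the product and gave a potentially infinite procedure for testing finite generation. Tamaroff [T] recovered the product as part of an $A_\infty$-structure, using algebraic Morse theory and homotopy transfer. Davis and Cone gave finite tests for cyclic and "in-spoked" cyclic quivers; see [CKKM, §1].

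The main theorem of [CKKM], Theorem 3.6 there, asserts that the following are equivalent.

**(1)** $E$ is finitely generated.

**(2)** Every infinite anchored walk has only finitely many indecomposable prefixes.

**(3)** For every infinite anchored walk $p$, the walk $\tilde p$ contains a dense edge or two admissible edges of opposite parity.

I know of no other proof and no earlier correction. All references to [CKKM] are to the arXiv text.

### What is new

**The equivalence as stated is false, so it cannot be proved.** Section 5 refutes (2)⇒(1), (3)⇒(1) and (3)⇒(2). The original argument uses the following extension property [CKKM, Proposition 2.12], which can fail.

**(EP)** Every walk of even size that begins with an admissible edge is admissible.

The correction builds in the two consequences of (EP) that are needed. Let $p$ be an infinite walk.

- The edge at $i$ is *persistent* if $p[i,j)$ is admissible whenever $j-i$ is positive and even.
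- The edges at $i$ and $j$ *cover* $p$ if $p$ has a finite prefix $q$ containing both, such that every finite walk in $\Gamma$ extending $q$ has an admissible tail at $i$ or at $j$.

Under (EP), every admissible edge is persistent, and any two admissible edges of opposite parity cover $p$.

**Theorem 1.**

**(A)** *The following are equivalent.*

- (1) *$E$ is finitely generated.*
- (2′) *Every infinite anchored walk has a finite prefix all of whose finite extensions in $\Gamma$ are decomposable.*
- (3′) *For every infinite anchored walk $p$, the walk $\tilde p$ contains a dense edge, or two admissible edges of opposite parity that cover $p$.*

**(B)** *An infinite anchored walk $p$ has only finitely many indecomposable prefixes if and only if $\tilde p$ contains a dense edge or two persistent edges of opposite parity. In particular, (1)⇒(2)⇒(3).*

**(C)** *If (EP) holds, or if all relations have length at most 3, then (1), (2) and (3) are equivalent.*

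The whole proof is in Sections 2–4. It assumes only the definition of the Yoneda product and König's lemma, and it simplifies [CKKM] in two ways.

1. One inequality for a nondecreasing function replaces the five-part lemma on equivalent walks and the subsequent extension arguments.
2. The Yoneda product is read off from one-dimensional weight spaces. This replaces a five-case formula for a chain map and its verification. It also avoids the machinery of [T].

Sections 6 and 7 use the same lemmas to give a finite test and to treat the Noetherian property.

The tools have antecedents. The function $f$ below is the word analogue of Gustafson's function for serial rings [Gu]. The usefulness of grading by words is emphasized in [DGT, §1.1].

## 2. Admissibility is one inequality

Fix a walk $p$ of size $n$ with word $W$. Number the positions before, between and after the letters of $W$ by $0,\dots,|W|$. Let $W[x,y]$ be the factor between positions $x$ and $y$. Define
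$$f(x)=\min\{y: W[x,y]\in I\},$$
with $\min\emptyset=\infty$ and $f(\infty)=\infty$. Since $I$ is an ideal, $f$ is nondecreasing.

The *cuts* of $p$ are the positions $0=a_0<\dots<a_n=|W|$ with $p_h=W[a_h,a_{h+1}]$. The definition of an edge gives
$$a_{h+2}=f(a_h)\qquad(0\le h\le n-2).$$
In particular, the cuts of an anchored walk are $0,1,f(0),f(1),f^2(0),\dots$. So for a given word and a given size, at most one anchored walk of that size spells a prefix of that word.

Now fix $0\le i<j\le n$ and put
$$b_i=a_i,\qquad b_{i+1}=a_i+1,\qquad b_{h+2}=f(b_h).$$
An anchored walk equivalent to $p[i,j)$ must have cuts $b_i,\dots,b_j$. Applying powers of $f$ to $a_i\le b_{i+1}\le a_{i+1}$ gives, for $i\le h\le j$,
$$b_h=a_h\quad(h-i\text{ even}),\qquad a_{h-1}\le b_h\le a_h\quad(h-i\text{ odd}).\tag{$*$}$$

**Lemma 2.** *The walk $p[i,j)$ is admissible if and only if*
$$f^t(a_i+1)>a_j\ \text{ when } j-i=2t,\qquad f^t(a_i+1)\ge a_j\ \text{ when } j-i=2t+1.$$

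*Proof.* A piece $W[b_h,b_{h+1}]$ is nonempty and outside $I$ exactly when $b_h<b_{h+1}<f(b_h)=b_{h+2}$. So $p[i,j)$ is admissible exactly when
$$b_j=a_j\quad\text{and}\quad b_h<b_{h+1}\ \text{ for } i\le h\le j.$$
For $h-i$ odd the inequality is automatic, since $b_h\le a_h<f(a_{h-1})=b_{h+1}$. For $h-i$ even we have $b_h\le b_{h+1}$, and equality at $h$ implies equality at $h+2$. So only the last such $h$ needs checking.

If $j-i=2t$, then $b_j=a_j$ by $(*)$, and the remaining condition is $a_j<b_{j+1}=f^t(a_i+1)$.

If $j-i=2t+1$, then $b_j=f^t(a_i+1)\le a_j$. The condition $b_j=a_j$ already implies $b_{j-1}<b_j$. ∎

**Lemma 3.** *Let $i<h<j$.*

(a) *If $h-i$ is even and $p[i,j)$ is admissible, then so is $p[i,h)$.*

(b) *If $h-i$ is even and $p[i,h)$ and $p[h,j)$ are admissible, then so is $p[i,j)$.*

(c) *If $h-i$ is odd and $p[i,h)$ is admissible, then so is $p[i,j)$.*

*Proof.* (a) By $(*)$, $b_h=a_h$. Truncate the equivalent anchored walk at this cut.

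(b) Lemma 2 gives $f^{(h-i)/2}(a_i+1)\ge a_h+1$. Apply $f^{\lfloor (j-h)/2\rfloor}$ to both sides, and use Lemma 2 for $p[h,j)$ and then for $p[i,j)$.

(c) We have $b_{h-1}=a_{h-1}$ and $b_h=a_h$. So the anchored walk equivalent to $p[i,h)$ ends at $p_{h-1}$. Append $p[h,j)$ to it. ∎

By (c) and (a), the edge at $i$ of an infinite walk $p$ is dense as soon as some $p[i,h)$ of odd size, possibly 1, is admissible. In that case every longer $p[i,j)$ is admissible.

## 3. The Yoneda product

Let $P_n$ be the free right $A$-module on symbols $e_p$, for $p$ anchored of size $n$. For $n=0$ we use the empty walk. Define $\partial e_{q|v}=e_qv$, where $v$ is the last vertex. Then $\partial^2=0$.

The elements $e_pu$, with $u\notin I$ a word, form a $k$-basis of $P_n$. Give $e_pu$ the *weight* $w(p)u$, a word in $X$. The differential preserves weight. By the uniqueness noted in Section 2, **each weight space of $P_n$ has dimension at most one.** In particular, the cycles are spanned by basis elements.

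Suppose $e_pu$ is a cycle and $p$ ends at $v$, so that $vu\in I$. Write $u=u'u''$ with $u'$ the shortest prefix such that $vu'\in I$. Then $v\to u'$, and $e_pu=\partial(e_{p|u'}u'')$. Also $P_0/\partial P_1=k$.

So $P$ is a free resolution of $k$, and it is minimal because vertices are nonempty words. The maps $\varepsilon_p:P_n\to k$ dual to the $e_p$ therefore form a basis of $E^n$.

**Lemma 4** (the product formula of [GZ]). *Let $q$ and $s$ be nonempty anchored walks. If there is a walk $q|r$ with $r\sim s$, then $\varepsilon_s\varepsilon_q=\varepsilon_{q|r}$. Otherwise $\varepsilon_s\varepsilon_q=0$.*

*Proof.* Let $q$ and $s$ have sizes $m$ and $n$. By definition, $\varepsilon_s\varepsilon_q=\varepsilon_sF_n$, where the maps $F_j:P_{m+j}\to P_j$ lift $\varepsilon_q$ and satisfy $\partial F_j=F_{j-1}\partial$.

The resolution is exact in each weight. So the usual inductive construction gives a lift such that $F_0(e_q)=e_\emptyset$, each $F_j(e_{q|r})$ has weight $w(r)$, and $F_j(e_p)=0$ when $p$ does not begin with $q$. Hence $\varepsilon_sF_n$ vanishes on every generator except possibly an $e_{q|r}$ with $r\sim s$. By uniqueness, there is at most one such generator.

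Suppose there is one. Let $W=w(r)=w(s)$, and let $a_j$ and $b_j$ be the cuts of $r$ and $s$. They satisfy $(*)$ with $i=0$. The weight space of $P_j$ of weight $W[0,a_j]$ is spanned by $e_{s[0,j)}W[b_j,a_j]$, so
$$F_j(e_{q|r[0,j)})=\lambda_j\,e_{s[0,j)}W[b_j,a_j]\qquad(0\le j\le n)$$
for scalars $\lambda_j$ with $\lambda_0=1$. The equation $\partial F_j=F_{j-1}\partial$ now reads
$$(\lambda_j-\lambda_{j-1})\,e_{s[0,j-1)}W[b_{j-1},a_j]=0.$$
By $(*)$, the word $W[b_{j-1},a_j]$ is $r_{j-1}$ for $j$ odd and $s_{j-1}$ for $j$ even. In both cases it is nonzero in $A$. Thus every $\lambda_j$ equals 1, and $F_n(e_{q|r})=e_s$. ∎

It follows that $(E^{>0})^2$ is spanned by basis elements, and we obtain:

**Corollary 5.** *An anchored walk is decomposable if and only if it has an admissible proper tail. The algebra $E$ is finitely generated if and only if there are only finitely many indecomposable anchored walks.*

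## 4. Proof of Theorem 1

**Part (B).** A dense edge in $\tilde p$ gives every sufficiently long prefix of $p$ an admissible proper tail. So do two persistent edges of opposite parity.

Conversely, suppose that $\tilde p$ has no dense edge and that all prefixes of size greater than $D$ are decomposable. For $n>D$, some $p[h,n)$ with $0<h<n$ is admissible. Since there is no dense edge, $n-h$ is even. If $h>D$, repeat with $h$ in place of $n$.

Joining the pieces by Lemma 3(b), we get an admissible $p[i,n)$ with $1\le i\le D$ and $n-i$ even. In each parity, some $i$ occurs for infinitely many $n$. The edge at that $i$ is persistent by Lemma 3(a).

This proves the equivalence, and hence (2)⇒(3). Corollary 5 gives (1)⇒(2).

**Part (A), (3′)⇒(2′).** For a dense edge at $i$, take a prefix $p[0,h)$ with $p[i,h)$ admissible of odd size, and apply Lemma 3(c) to its extensions. For a covering pair, use the definition.

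**(2′)⇒(1).** The prefixes of indecomposable anchored walks form a finitely branching tree. By (2′) it has no infinite branch. By König's lemma it is finite.

**(1)⇒(3′).** Let $D$ bound the sizes of the indecomposable anchored walks. By Lemma 4, each $\varepsilon_r$ of positive degree is a product of indecomposable basis elements. Splitting off the rightmost factor shows that every anchored walk of size greater than $D$ has an admissible tail at some $h$ with $1\le h\le D$.

Let $p$ be an infinite anchored walk with no dense edge in $\tilde p$. By (B), $\tilde p$ has persistent edges of both parities. Let $i$ and $j$ be the indices of the first one of each parity. Choose a prefix $q$ of $p$ of size greater than $D$ that contains

- the edges at $i$ and $j$, and
- for each non-persistent edge at an index $h$ with $1\le h\le D$, an inadmissible $p[h,n)$ of even size.

Any finite walk $r$ extending $q$ has an admissible tail at some $h$ with $1\le h\le D$. By Lemma 3(a) and the choice of $q$, the edge at $h$ is persistent in $p$. Say $h$ has the parity of $i$, so $i\le h$. If $i<h$, then $r[i,h)=p[i,h)$ is admissible, and Lemma 3(b) applies. In either case the tail of $r$ at $i$ is admissible. So the edges at $i$ and $j$ cover $p$.

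**Part (C).** It suffices to show (3)⇒(3′). Under (EP) this is immediate.

Suppose instead that all relations have length at most 3. The word of an admissible edge is a relation, so one of its two vertices is a letter. An edge of $\tilde p$ leaving a letter is dense. ∎

## 5. Counterexamples to the original statement

### Example 1: (2) and (3) hold, but (1) fails

Let $A=k\langle x,y,z\rangle/(yx^2,\,x^4,\,x^2z)$. The graph $\Gamma$ is:

| vertex | $y$ | $x^2$ | $x$ | $x^3$ | $z$ | $xz$ |
|---|---|---|---|---|---|---|
| successors | $x^2$ | $x^2,\ xz,\ z$ | $x^3,\ xz$ | $x,\ z$ | none | none |

There are exactly two infinite anchored walks:
$$(y,x^2,x^2,\dots)\qquad\text{and}\qquad(x,x^3,x,x^3,\dots).$$
In both, every edge of $\tilde p$ has word $x^4$, so it is equivalent to $(x,x^3)$ and is admissible. Thus (3) holds. Every prefix of size at least 3 ends in such an edge, so (2) holds.

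Now consider the anchored walks
$$(y,\underbrace{x^2,\dots,x^2}_{m},xz),\qquad m\ge1.$$
Every proper tail has word $x^ez$ with $e$ **odd**. An anchored walk with word $x^ez$ consists of some copies of $(x,x^3)$ followed by $(z)$ or $(x,xz)$, so its exponent $e$ is **even**. Hence no proper tail is admissible. All these walks are indecomposable, and $E$ is not finitely generated.

The example also locates the error. The walk $(x^2,x^2,x^2,xz)$ violates (EP). The proof of [CKKM, Proposition 2.12] would recut it as $(x,x^3,x,x^2z)$, without checking that the last entry lies outside $I$. Here $x^2z\in I$. The example also refutes [CKKM, Lemma 3.5], which is the implication (2)⇒(1). By Theorem 1(C), relations of length at least 4 are unavoidable.

### Example 2: (3) holds, but (2) fails

Let $A=k\langle a,b,c,d\rangle/(abcdab,\,bcdabc,\,dabcd)$. All relations are factors of $abcdabcd\cdots$, so the only candidate successor of a vertex is found by continuing it periodically. There are nine edges:
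$$a\to bcdab\to c,$$
$$b\to cdabc\to d\to abcd\to ab\to cdab\to cd\to abcd.$$
There are two infinite anchored walks, starting at $b$ and at $d$. In both, $\tilde p$ contains the consecutive edges $(abcd,ab)$ and $(ab,cdab)$. Each is equivalent to $(a,bcdab)$, so (3) holds.

Take the walk starting at $d$. The word of a proper tail of any prefix has even length and begins with $a$ or $c$. The only anchored walk with such a word is $(a,bcdab)$. So the prefix of length $\ell$ is decomposable exactly when it ends in one of the two edges above, that is, when $\ell\equiv2,3\pmod 4$. Thus (2) fails.

This also refutes the finite test of [CKKM, Theorem 1.3]. Let $\mathcal E$ be the number of edges of $\Gamma$, and let $N$ be the least even integer at least $2\mathcal E^2+\mathcal E+1$. For $A$ of infinite global dimension, the test asserts that $E$ is finitely generated exactly when all anchored walks of lengths $N$ and $N+1$ are decomposable.

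Adjoin letters $y,z$ with relations $y^2,z^2$. This adds two loops, so $\mathcal E=11$ and $N=254\equiv2\pmod4$. The walks from $d$ of lengths 254 and 255 are decomposable. So are those from $b$, $y$ and $z$, since each has an anchored proper tail. Yet $E$ is not finitely generated.

## 6. A finite test

The next lemma says that an anchored walk is indecomposable exactly when all its inner cuts can be moved to the right while products of adjacent pieces stay in $I$.

**Lemma 6.** *An anchored walk $p$ of size $n\ge2$, with cuts $a_j$, is indecomposable if and only if there are positions $c_1,\dots,c_n$ with*
$$a_j<c_j<a_{j+1}\quad(1\le j<n),\qquad c_n=a_n,\qquad f(c_j)\le c_{j+2}\quad(1\le j\le n-2).$$

*Proof.* Given such positions, monotonicity yields $f^t(a_i+1)\le c_{i+2t}$ whenever $0<i<n$ and $i+2t\le n$. Since $c_{n-1}<a_n=c_n$, Lemma 2 shows that no proper tail is admissible.

Conversely, let $p$ be indecomposable. Put $c_n=a_n$ and, for $1\le j<n$,
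$$c_j=\max\{f^t(a_i+1): i\ge1,\ t\ge0,\ i+2t=j\}.$$
Taking $t=0$ shows $c_j>a_j$. By Lemma 3(c), no $p[i,j+1)$ of odd size with $i\ge1$ is admissible, so $c_j<a_{j+1}$ by Lemma 2.

The inequality $f(c_j)\le c_{j+2}$ holds by construction when $j+2<n$. When $j+2=n$, it follows from Lemma 2, because no proper tail of even size is admissible. ∎

These conditions are local, so a finite graph $\Delta$ can record them.

- The vertices of $\Delta$ are the triples $(s,u,v)$ of nonempty words such that $\Gamma$ has an edge $r\to uv$ with $s$ a suffix of $r$.
- There is an edge $(s,u,v)\to(v,u',v')$ if $uv\to u'v'$ in $\Gamma$ and $suvu'\in I$.
- A vertex $(s,u,v)$ is *initial* if $s$ is a letter and $s\to uv$. It is *final* if $suv\in I$.

Call a walk in $\Delta$ *successful* if it runs from an initial vertex to a final vertex. Let $\rho\ge2$ bound the lengths of the relations. Vertices of $\Gamma$ have length at most $\rho-1$, so $\Delta$ has at most
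$$B=\mathcal E(\rho-1)(\rho-2)$$
vertices.

**Theorem 7.** *The following are equivalent.*

(i) *$E$ is finitely generated.*

(ii) *No successful walk in $\Delta$ repeats a vertex.*

(iii) *$E$ is generated in cohomological degrees at most $B+1$.*

(iv) *Every anchored walk of length $\ell$ with $B<\ell\le2B$ is decomposable.*

*They can be decided in time polynomial in $|X|$ plus the total length of the relations.*

*Proof.* Choosing $c_j$ with $a_j<c_j<a_{j+1}$ means writing $p_j=u_jv_j$ with both factors nonempty. Put $v_0=p_0$. The remaining conditions of Lemma 6 say exactly that the triples $(v_{j-1},u_j,v_j)$, for $1\le j<n$, form a successful walk. The one additional membership condition, which involves $v_0$, is automatic because $p_0p_1\in I$.

Thus an indecomposable anchored walk of length $\ell\ge1$ exists exactly when a successful walk with $\ell$ vertices exists.

The rest is the standard pumping argument [RS]. If (ii) holds, every such $\ell$ is at most $B$, which gives (i), (iii) and (iv).

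If (ii) fails, there are arbitrarily long successful walks, so (i) and (iii) fail. Take a shortest one with more than $B$ vertices. Two of its first $B+1$ vertices coincide, and deleting the closed walk between them removes at most $B$ vertices. By minimality, the original walk had at most $2B$ vertices. So (iv) fails.

Finally, the vertices of $\Gamma$ are letters or suffixes of relations, so $\Gamma$ and $\Delta$ can be built in polynomial time. Condition (ii) says that the part of $\Delta$ reachable from an initial vertex, and from which a final vertex is reachable, is acyclic. ∎

I do not settle whether the quadratic expression in [CKKM, Theorem 1.3] still bounds the degrees of the generators when $E$ is finitely generated.

## 7. The Noetherian statement

Theorem 1.2 of [CKKM] pairs the main theorem with a criterion for the Noetherian property. Its left-hand version is correct and has a short proof.

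**Proposition 8.** *$E$ is left Noetherian if and only if every vertex on a circuit of $\Gamma$ has out-degree one and every edge on a circuit is admissible.*

*Proof.* Assume both conditions. Every sufficiently long anchored walk $q$ ends on a circuit. It then has a unique extension $q|r$ with $r$ of size 2, and $r$ is admissible. Let $\zeta$ be the sum of the basis elements of $E^2$. Lemma 4 gives $\zeta\varepsilon_q=\varepsilon_{q|r}$. So $E$ is a finitely generated left $k[\zeta]$-module, and hence is left Noetherian.

Conversely, let a circuit $C$ violate one of the conditions. For $t\ge1$, let $q_t$ follow a fixed anchored walk to $C$, go round $C$ exactly $2t$ times, and then finish in a fixed way:

- If a vertex of $C$ has a second outgoing edge, continue to that vertex and take that edge.
- Otherwise, continue to the vertex of $C$ preceding $u$, where $u\to v$ is an inadmissible edge of $C$.

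In the first case, no $q_t$ is a prefix of another. In the second, if $q_{t'}=q_t|r$ with $t'>t$, then $r$ begins with $(u,v)$ and is inadmissible by Lemma 3(a). By Lemma 4, no $\varepsilon_{q_t}$ lies in the left ideal generated by the others. So $E$ is not left Noetherian. ∎

The right-hand version in [CKKM], with in-degree in place of out-degree, fails for $k\langle a,b\rangle/(abab)$. The edges are $a\to bab\to ab\to ab$, so the vertex $ab$ lies on a circuit and has in-degree two. However, each $E^n$ with $n\ge2$ has a single basis element $\eta_n$, and Lemma 4 gives $\eta_n\eta_2=\eta_{n+2}$. So $E$ is a finitely generated right $k[\eta_2]$-module and is right Noetherian.

A correct right-hand criterion is Proposition 8 applied to $A^{\rm op}$, whose Yoneda algebra is $E^{\rm op}$.
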